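# Exact Phase-Locking Band of the Spin-Torque Nanooscillator Phase Locked Loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase-locking band of a filterless phase locked loop (PLL) of a spin-torque nanooscillator (STNO) is determined in the Slavin–Tiberkevich model without a small-parameter assumption. We prove that the loop has at most one limit cycle, that the band is a single interval, and that its edges obey an exact minimax formula. Explicit two-sided bounds, whose gap is of third order in the effective damping, give the width and asymmetry of the band for a strongly nonisochronous STNO. We also find the loop gain below which this band fills the band of synchronism. With a proportional-integral filter, a free-running STNO is shown to lock at every frequency from an explicit lower edge to the top of its tuning range.

---

A spin-polarized direct current can sustain microwave precession of the magnetization in a thin magnetic layer [1, 2]. The resulting spin-torque nanooscillators (STNOs) are very small and widely tunable, but their spectral lines are broad. Experiments show that a phase locked loop (PLL) narrows the line [3, 4]. Two frequency bands characterize such a loop [5]. In the band of synchronism (hold-in range), a stable synchronous regime exists. In the phase-locking band (pull-in range), every trajectory also tends to a stationary state.

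The theory of the STNO loop was begun by Mishagin and Shalfeev [6]. Mitrofanov, Safin, and Udalov [7] calculated the band of synchronism of the filterless loop, and found its phase-locking band and bifurcations by numerical modeling. An approximate nonlinear theory followed [8], and noise and phase slips were treated in [4] with equations linearized in the power. For the related problem of injection locking, hysteresis has been described by the Melnikov method and other approximations [9–11]. To our knowledge, no global theorem or rigorous bound on the phase-locking band has been given for the STNO loop.

In this work, the model of [7] is analyzed without further approximation. The edges of the phase-locking band are given exactly by Eqs. (10) and (11) and are enclosed by the explicit bounds (15). These results lead to the bandwidth law (18) and the gain threshold (20). We then prove that a proportional-integral filter satisfying (22) removes the resulting limit on the bandwidth.

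We start from the Slavin–Tiberkevich equation [12] for the spin-wave amplitude $c$, with power $p=|c|^2\in(0,1)$:

$$
\frac{dc}{dt}+j(\omega_0+Np)c+\Gamma_G(1+Qp)c-\sigma I(1-p)c=0. \tag{1}
$$

Here $\omega_0$ is the ferromagnetic resonance frequency, $N>0$ is the nonlinear frequency shift, $\Gamma_G>0$ and $Q>-1$ describe the losses, and $\sigma$ is the spin transfer coefficient. In the filterless loop, $\sigma I=\Gamma_G(\zeta+\epsilon\sin\Delta\phi)$, where $\zeta$ is the supercriticality and $\Delta\phi$ is the phase difference between the STNO and the reference. The gain $\epsilon$ is normalized as in Eq. (3) of [7]. We assume $0<\epsilon<\zeta-1$, so that the current stays above threshold. If $\Delta\omega$ denotes $\omega_0$ minus the reference frequency, then

$$
\frac{dp}{dt}=2\Gamma_Gp\,[(\zeta+\epsilon\sin\Delta\phi)(1-p)-1-Qp],\qquad
\frac{d\Delta\phi}{dt}=\Delta\omega+Np. \tag{2}
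$$

Let a dot denote the derivative with respect to $2\Gamma_Gt$, and put

$$
x=\Delta\phi-\pi,\quad u=\ln\frac{p}{1-p},\quad q=1+Q,\quad g=\frac{qp}{1-p},\quad n=\frac{N}{2\Gamma_G},\quad \gamma=-\frac{\Delta\omega}{N}. \tag{3}
$$

With $g_0=\zeta-1$, system (2) becomes

$$
\dot x=n(p-\gamma),\qquad \dot u=g_0-g-\epsilon\sin x. \tag{4}
$$

The free-running power is $p_0=g_0/(q+g_0)$. For $0<\gamma<1$, let $u_*$ and $g_*$ be the values of $u$ and $g$ at $p=\gamma$, and set $s=|g_0-g_*|/\epsilon$. For $s<1$ there are two singular points on the phase cylinder, one stable and one a saddle. For $s>1$ there are none. This recovers the widths of the band of synchronism above and below the free-running frequency [7]:

$$
\Delta\omega_{s\pm}=\frac{Nq\epsilon}{(\zeta+Q)(\zeta+Q\pm\epsilon)}. \tag{5}
$$

Let us now establish the global structure of the phase space. All trajectories are bounded in forward time, because $\dot u<0$ for $g>g_0+\epsilon$ and $\dot u>0$ for $g<g_0-\epsilon$. Put $\kappa=\operatorname{sign}(p_0-\gamma)$, with either sign at $\gamma=p_0$. To treat both sides of the band together, we replace $x$ by $\kappa x$ and set $y=\kappa(u-u_*)$, so that $\dot x$ has the sign of $y$. The role of kinetic energy is played by

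$$
E=\frac n\epsilon\int_{u_*}^{u}(p-\gamma)\,du
=\frac n\epsilon\left[\gamma\ln\frac\gamma p+(1-\gamma)\ln\frac{1-\gamma}{1-p}\right]\ge0. \tag{6}
$$

With the phase unwrapped, the function $H=E-\cos x-sx$ strictly decreases along nonstationary trajectories, since

$$
\dot H=-\frac n\epsilon(p-\gamma)(g-g_*). \tag{7}
$$

Hence any cycle or separatrix loop encircles the cylinder in the direction of increasing $x$.

A trajectory that meets $y=0$ at some phase can never return to that phase, because $H$ would then be at least its former value. Crossings of $y=0$ are transversal. A cycle that met this line would cross it downward and remain to the left of the crossing forever. Therefore every cycle lies in $y>0$.

For the same reason, a separatrix loop leaves the saddle at $x_s-2\pi$ into $y>0$ and cannot reach $y=0$ before the phase $x_s$. It cannot pass above the saddle at $x_s$ either, since each further turn would then lie above the preceding one. Thus cycles and loops are $2\pi$-periodic solutions of

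$$
\frac{dE}{dx}=s-\sin x-f(E),\qquad f(E)=\frac{|g-g_*|}{\epsilon}, \tag{8}
$$

where $g$ is expressed through $E$ by (6) on the branch $y\ge0$. A cycle has $E>0$, and a loop has $\min E=0$.

The divergence of the field (4) equals $-g<0$. Two cycles, or a cycle and a loop, would bound an invariant region of finite positive area, which is impossible. So *there is at most one cycle*. It is exponentially stable, with multiplier $\exp(-2\Gamma_G\oint g\,dt)<1$. In particular, the semistable cycle described in [7] can only be the separatrix loop itself.

To find when the cycle exists, we use only the following properties of $f$. It is continuous and strictly increasing, it is smooth for $E>0$, and $f(0)=0$, $f(\infty)>1$. For continuously differentiable $2\pi$-periodic functions $Y\ge0$, define

$$
R[Y]=Y'+\sin x+f(Y),\qquad S=\inf_{Y>0}\ \max_xR[Y]. \tag{9}
$$

Averaging gives $S\ge0$, and small constants $Y$ give $S\le1$. We will use a simple comparison rule: at a nonnegative maximum of $Y_1-Y_2$, the derivatives agree, so $R[Y_1]\ge R[Y_2]$ there.

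Regard $s$ for the moment as a free parameter, with $S<s<f(\infty)$. There is a positive $Y$ with $R[Y]<s$. For large $C$, the function $Z=C+\cos x$ lies above $Y$ and has $R[Z]=f(Z)>s$. Solutions of (8) cannot leave the strip between $Y$ and $Z$, so the period map has a fixed point. This gives a positive periodic solution $E_s$.

As $s\downarrow S$, the comparison rule keeps all $E_s$ below one fixed $Z$. Their derivatives are bounded, so a subsequence converges uniformly to a periodic solution $E_c\ge0$ with $s=S$. Its minimum is zero, since otherwise subtracting a small constant would give $\max R<S$.

Now let $Y$ be any trial function with $\min Y=0$. Adding a small positive constant shows that $S\le\max R[Y]$. For any $Y_1>0$, the difference $Y_1-Y$ has a positive maximum, so $\max R[Y_1]\ge\min R[Y]$. Hence $S\ge\min R[Y]$. Both inequalities become equalities at $Y=E_c$, and therefore

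$$
\boxed{\,S=\max_{\min Y=0}\ \min_xR[Y]=\min_{\min Y=0}\ \max_xR[Y].\,} \tag{10}
$$

Every trial function thus encloses $S$ from both sides. The formula is analogous to the Hadeler–Rothe minimax principle for front speeds [13].

Return to the actual value of $s$ in the band of synchronism. If $s>S$, the stable cycle of beats exists. Conversely, subtracting a small constant from a cycle shows that $s>S$, and inserting a loop into (10) shows that $s=S$. For $s<S$ there is neither a cycle nor a loop. By the Poincaré–Bendixson theorem, *every trajectory except the saddle and its two incoming separatrices then tends to the synchronous regime*.

Both $s$ and $S$ depend on the detuning, so it remains to show that they cross only once on each side of $p_0$. At fixed $E>0$, Eq. (6) gives $du/d\gamma=(u-u_*)/(p-\gamma)>0$, and $u_*$ also increases with $\gamma$. For a fixed trial function, the quantity

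$$
s-R[Y]=\kappa(g_0-g)/\epsilon-Y'-\sin x
$$

therefore increases strictly as $\gamma$ moves away from $p_0$. If $s\ge S$ at one detuning, its solution $E_c$ shows through (10) that $s>S$ at all more distant detunings.

At $\gamma=p_0$ we have $s=0<S$, while $s=1\ge S$ at the edge of synchronism. The positivity and continuity of $S$ are verified below. Consequently, the equation

$$
\boxed{\ \left|\frac{q\gamma}{1-\gamma}-(\zeta-1)\right|=\epsilon S(\gamma)\ } \tag{11}
$$

has exactly one root $\gamma_-<p_0$ and one root $\gamma_+>p_0$. *The phase-locking band is the interval between these roots.* Its widths on the two sides are $\Delta\omega_{c\pm}=N|\gamma_\pm-p_0|$.

We next bound $S$ from above by following the level sets of $E_s$, in the spirit of rearrangement methods for elliptic equations [14]. Differentiating (8) shows that the derivative of $E_s'\exp\int f'(E_s)\,dx$ has the sign of $-\cos x$. Hence $E_s$ has only two critical points per period, a maximum and a minimum.

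Each intermediate level $e$ therefore cuts out one arc $(x_1,x_2)$ on which $E_s>e$. Denote its length by $2\ell$, and put $a_1=E_s'(x_1)>0$ and $a_2=-E_s'(x_2)>0$. The term $s-f(e)$ in (8) is the same at both ends, so

$$
a_1+a_2=\sin x_2-\sin x_1\le2\sin\ell,\qquad
-\frac{de}{d\ell}=\frac{2a_1a_2}{a_1+a_2}\le\frac{a_1+a_2}{2}\le\sin\ell .
$$

Integration gives $e(\ell)\le\min E_s+1+\cos\ell$. Passing to the limit $s\downarrow S$, we obtain for every continuous increasing function $\psi$

$$
E_c\le2,\qquad \langle\psi(E_c)\rangle\le\frac1\pi\int_0^\pi\psi(1+\cos\ell)\,d\ell, \tag{12}
$$

where the brackets denote the average over $x$. Define

$$
M(\lambda)=\frac1\pi\int_0^\pi f\big(\lambda(1+\cos\ell)\big)\,d\ell .
$$

Averaging (8) gives $S=\langle f(E_c)\rangle$, and so $S\le M(1)$. The Melnikov approximation $M(1)$ is thus an upper bound at any damping.

The solution $E_c$ for one function $f$ can also be used in (10) for another function $\tilde f$. Since $E_c\le2$, this shows that $S$ is monotone with respect to the values of $f$ on $[0,2]$, and that $|S-\tilde S|\le\max_{[0,2]}|f-\tilde f|$. In particular, $S$ is continuous in $\gamma$ on each side of $p_0$.

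To bound $S$ from below, we construct a trial function from its level sets. The energy (6) has a nondegenerate minimum, so $f(v^2/2)$ is smooth for $v\ge0$. Introduce the effective damping $B$ and two related numbers:

$$
B=\max_{0\le v\le2}\frac{d}{dv}f(v^2/2),\qquad \lambda=\frac{1}{1+9B^2/4},\qquad b=B\sqrt\lambda .
$$

For $0\le\ell\le\pi$, put

$$
\chi(\ell)=f\big(\lambda(1+\cos\ell)\big),\qquad J(\ell)=\int_0^\ell[\chi-M(\lambda)]\,d\xi,\qquad \rho=\frac{J}{\sin\ell}.
$$

Then $J(0)=J(\pi)=0$ and $0\le-J''=|\chi'|\le b\sin(\ell/2)$. It follows that

$$
0\le J\le4b\left(\sin\frac\ell2-\frac\ell\pi\right)\le\frac{4b}{\pi}\sin\ell .
$$

The last step holds because $\ell+\sin\ell-\pi\sin(\ell/2)$ vanishes at both ends and first increases, then decreases.

Expressing $J$ through $J''$ with the Green function of the interval, we also find

$$
\rho'=\frac{k(\ell)}\pi\int_\ell^\pi(\pi-\xi)|\chi'|\,d\xi-\frac{k(\pi-\ell)}\pi\int_0^\ell\xi|\chi'|\,d\xi,\qquad
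k(\ell)=\frac{\sin\ell-\ell\cos\ell}{\sin^2\ell}.
$$

We have $0\le\sin\ell-\ell\cos\ell\le\ell^2/2$ and $\sin\ell\ge\ell(\pi-\ell)/\pi$. Thus $\rho'$ is the difference of two terms, each between $0$ and $\pi b/4$. Therefore

$$
\rho^2+\rho'^2\le\left(\frac{16}{\pi^2}+\frac{\pi^2}{16}\right)b^2\le\frac94b^2=1-\lambda . \tag{13}
$$

For $\mu=\arcsin\rho$ this gives $(1-\mu'^2)\cos\mu=(1-\rho^2-\rho'^2)/\cos\mu\ge\lambda$. In particular, $|\mu'|<1$. The two branches

$$
x=\pm\ell-\mu(\ell),\qquad Y=\int_\ell^\pi(1-\mu'^2)\cos\mu\,\sin\xi\,d\xi \tag{14}
$$

therefore define a function $Y(x)$ over one full period, with $\min Y=0$ and $Y\ge\lambda(1+\cos\ell)$. Its slope is $dY/dx=-(\mu'\pm1)\cos\mu\sin\ell$. The slope vanishes at $\ell=0$ and $\ell=\pi$, so $Y$ is continuously differentiable and periodic. On both branches,

$$
\frac{dY}{dx}+\sin x=-\frac{d}{d\ell}(\sin\mu\sin\ell)=M(\lambda)-\chi .
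$$

Hence $R[Y]=M(\lambda)+f(Y)-\chi\ge M(\lambda)$, and (10) gives $S\ge M(\lambda)>0$. The definition of $B$ also gives $M(1)-M(\lambda)\le(4/\pi)B(1-\sqrt\lambda)$, where $1-\sqrt\lambda\le9B^2/8$. We arrive at

$$
\boxed{\ M\!\left(\frac1{1+9B^2/4}\right)\le S\le\min\{1,M(1)\},\qquad 0\le M(1)-S\le\frac{9B^3}{2\pi}.\ } \tag{15}
$$

These bounds hold for all admissible parameters. Locking is guaranteed when $s$ is below the lower bound, and stable beats exist when $s$ is above the upper bound.

A simple limit on the bandwidth follows. At $\gamma=\gamma_+$, averaging (8) along $E_c$ gives $\langle g\rangle=g_0$. Since $p=g/(q+g)$ is concave in $g$, we have $\langle p\rangle\le p_0$, and so $\gamma_+-p_0\le\langle\gamma_+-p\rangle$. Equation (6) and the inequality $p(1-p)\le1/4$ give $E\ge2n(p-\gamma)^2/\epsilon$. Applying (12) with $\psi=\sqrt E$, we obtain

$$
\Delta\omega_{c+}\le\frac2\pi\sqrt{2\Gamma_GN\epsilon}, \tag{16}
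$$

whatever the supercriticality and the nonlinear damping.

Let us now consider a strongly nonisochronous STNO, for which $n\to\infty$ at fixed $\zeta$, $Q$, and $\epsilon$. Put $v=\sqrt{2E}$ and $\eta=\kappa\sqrt{\epsilon/[n\gamma(1-\gamma)]}$. Inverting (6) for $v\le2$ gives $u-u_*=\eta v-(1-2\gamma)\eta^2v^2/6+O(|\eta v|^3)$, and hence

$$
\frac g{g_*}-1=\eta v+\frac{1+\gamma}3\eta^2v^2+O(|\eta v|^3). \tag{17}
$$

The expansion is analytic in $\eta v$ and uniform over the band of synchronism, so $B=O(n^{-1/2})$. In the integral $M(1)$ we have $v=2\cos(\ell/2)$, and the means of $v$ and $v^2$ are $4/\pi$ and $2$. By (15), Eq. (11) becomes

$$
\frac{g_0}{g_*}-1=\frac4\pi\eta+\frac23(1+\gamma)\eta^2+O(n^{-3/2}).
$$

We combine this with the identities $p_0-\gamma=\gamma(1-p_0)(g_0/g_*-1)$ and $\gamma(1-p_0)|\eta|=[\epsilon p_0(1-p_0)g_*/(ng_0)]^{1/2}$. The result is

$$
\boxed{\ \Delta\omega_{c\pm}=\frac4\pi\sqrt{2\Gamma_GN\epsilon\,p_0(1-p_0)}\ \mp\ 2\Gamma_G\epsilon\left[\frac{2(1+p_0)}3-\frac8{\pi^2}\right]+O\!\left(\frac{\Gamma_G}{\sqrt n}\right).\ } \tag{18}
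$$

The first term is the one suggested by the usual weakly damped pendulum approximation. Here it is proved, together with the asymmetry term and the order of the remainder. By (5), the ratio of the phase-locking band to the band of synchronism falls as $n^{-1/2}$. The case $p_0=1/2$ shows that the constant in (16) cannot be reduced.

At small gain the behavior is different. Let $T(\beta)$ denote $S$ for $f=\beta\sqrt{2E}$. This is the critical torque of Tricomi's pendulum $\ddot x+\beta\dot x+\sin x=s$ [15]. It equals 1 precisely when $\beta\ge\beta_T$, where $\beta_T\approx1.19$ was computed by Urabe [16]. Let $\beta_1$ and $\beta_2$ be the infimum and supremum of $f(v^2/2)/v$ for $0<v\le2$. The monotonicity of $S$ and Eq. (17) give

$$
T(\beta_1)\le S\le T(\beta_2),\qquad \beta_{1,2}=\frac{g_*\,[1+O(|\eta|)]}{\sqrt{\epsilon n\gamma(1-\gamma)}}. \tag{19}
$$

By (11), the two bands share an edge exactly when $S=1$ at that edge of synchronism. Since $\beta_1\to\infty$ as $\epsilon\to0$, *the bands coincide for all sufficiently small gains*. The quasi-synchronous regime of [7] is then absent. For large $n$, the threshold is

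$$
\epsilon_*=\frac{2\Gamma_G(\zeta-1)(\zeta+Q)^2}{\beta_T^2\,N(1+Q)}. \tag{20}
$$

Indeed, if $n\to\infty$ at a fixed ratio $\epsilon/\epsilon_*$, then $\beta_{1,2}\to\beta_T\sqrt{\epsilon_*/\epsilon}$. For a ratio below 1 the bands eventually coincide, and for a ratio above 1 they differ on both sides.

Finally, let us show that the limit (16) can be removed. Insert in the control chain a proportional-integral filter with integration time $t_f$, and put $\alpha=1/(2\Gamma_Gt_f)$. In the original variables (3), the loop is described by

$$
\dot x=n(p-\gamma),\qquad \dot u=z-g-\epsilon\sin x,\qquad \dot z=-\alpha\epsilon\sin x. \tag{21}
$$

The free-running state is $g=z=g_0$ with arbitrary phase. Suppose that a number $g_1\in(\alpha,g_0)$ satisfies

$$
D\equiv g_1-\alpha-\alpha\ln\frac{g_1}\alpha-\epsilon>2(q+g_1)\sqrt{\frac{\alpha\epsilon}{nq}}. \tag{22}
$$

Any $g_1\in(\epsilon,g_0)$ does so when $t_f$ is long enough. We claim that *for every $\gamma$ with $g_1/(q+g_1)\le\gamma<1$, the loop reaches the stable synchronous regime from all initial states in a neighborhood of the free-running state, apart from a set of measure zero.*

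The function $G(u)=g-\alpha u$ has its minimum $G_m$ at $g=\alpha$ and increases for $g>\alpha$. On the increasing branch, write $p=P(G)$. The function $P$ is increasing and concave, because $P'=qg/[(q+g)^2(g-\alpha)]$ is positive and decreases with $g$. Let $h_1\le h_*$ be the values of $G$ at $g_1$ and $g_*$. For $h=z-\alpha u$ and $r=g-z=G-h$, system (21) gives

$$
\dot h=\alpha r,\qquad \dot u=-r-\epsilon\sin x,\qquad \dot r=-gr-\epsilon(g-\alpha)\sin x. \tag{23}
$$

Take any initial state with $g>\alpha$, $|r|\le\epsilon$, and $h\ge h_1$. These states include a neighborhood of the free-running state, independent of $\gamma$. By (23), $h\ge G_m$ at all times, and $|r|\le\epsilon$ as long as $g\ge\alpha$. While $g\ge\alpha$, we also have

$$
V=\epsilon(E-\cos x)+W(h),\quad W=\frac n\alpha\int_{h_*}^h(P-\gamma)\,dh,\quad
\dot V=-nr\,[P(h+r)-P(h)]\le0, \tag{24}
$$

with $E$ given by (6). This is a nonlinear counterpart of the Lyapunov functions used for loops with a linearly tuned oscillator [17].

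Suppose that $g$ first reaches $\alpha$ at a time $t_2$. Then $h(t_2)\le G_m+\epsilon=h_1-D$, so $h=h_1$ at some earlier time $t_1$.

We have $E(t_1)\le E(t_2)$. This is immediate if $u(t_1)\le u_*$. Otherwise $h_*<G(t_1)\le h_*+\epsilon$, whereas $G(t_2)=G_m<h_*-\epsilon$. The slope of $E$ as a function of $G$ is $n(P-\gamma)/[\epsilon(g-\alpha)]$. By the concavity of $P$ and the growth of $g$, its modulus at $h_*+d$ does not exceed that at $h_*-d$ for $0<d\le\epsilon$. The inequality follows in this case too.

Equation (24) now gives $W(h(t_2))-W(h_1)\le2\epsilon$. On the other hand, $\gamma\ge P(h_1)$, so concavity and (22) give

$$
W(h(t_2))-W(h_1)\ge\frac{n}{2\alpha}P'(h_1)D^2\ge\frac{nqD^2}{2\alpha(q+g_1)^2}>2\epsilon .
$$

This contradiction shows that $g>\alpha$ for all time. Hence $V$ never increases, and the trajectory is bounded on the cylinder.

By LaSalle's invariance principle, $r=0$ on its limit set. There $h$ and $u$ are constant, so $\sin x=0$ and $p=\gamma$. The trajectory therefore tends to one of two singular points, whose characteristic equation is

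$$
\Lambda^3+g_*\Lambda^2+n\epsilon\gamma(1-\gamma)(\Lambda+\alpha)\cos x=0 .
$$

The point $x=0$ is stable because $g_*>\alpha$. The point $x=\pi$ has a positive root and no imaginary roots, so it attracts only a set of measure zero. This proves the claim.

The lower edge is sharp in the limit of small gain. As $\epsilon\to0$, condition (22) admits any $g_1\in(\alpha,g_0)$, while for $g_*<\alpha$ the synchronous regime is unstable.

As an example, take the parameters of [7]: $N/2\pi=10.48$ GHz, $\Gamma_G/2\pi=0.1241$ GHz, $Q=0.66$, $\zeta=2$, and $\epsilon=0.3$. Without a filter, the whole band of synchronism is 1.49 GHz wide. Its upper part is $\Delta\omega_{s+}/2\pi=0.66$ GHz, while (16) gives $\Delta\omega_{c+}/2\pi<0.57$ GHz. This proves the coexistence of beats and synchronism observed numerically in [7]. With $\alpha=0.01$ ($t_f\approx64$ ns), condition (22) holds for $g_1=0.38$, its two sides being 0.034 and 0.027. The free-running STNO then locks to any reference between 1.96 and 10.48 GHz above the ferromagnetic resonance. In a real device the top of this range will be limited by the admissible current, which grows without bound as $\gamma\to1$. Thermal noise and loop delay, which are absent from model (1), will impose further limits.

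---

[1] J. C. Slonczewski, J. Magn. Magn. Mater. **159**, L1 (1996).

[2] L. Berger, Phys. Rev. B **54**, 9353 (1996).

[3] M. W. Keller, A. B. Kos, T. J. Silva, W. H. Rippard, and M. R. Pufall, Appl. Phys. Lett. **94**, 193105 (2009).

[4] S. Wittrock et al., arXiv:2110.13073 (2021).

[5] G. A. Leonov, N. V. Kuznetsov, M. V. Yuldashev, and R. V. Yuldashev, arXiv:1505.04262 (2015).

[6] K. G. Mishagin and V. D. Shalfeev, Tech. Phys. Lett. **36**, 1049 (2010).

[7] A. A. Mitrofanov, A. R. Safin, and N. N. Udalov, arXiv:1408.3868 (2014).

[8] A. A. Mitrofanov, A. R. Safin, N. N. Udalov, and M. V. Kapranov, J. Appl. Phys. **122**, 123903 (2017).

[9] R. Bonin, G. Bertotti, C. Serpico, I. D. Mayergoyz, and M. d'Aquino, Eur. Phys. J. B **68**, 221 (2009).

[10] P. Tabor, V. Tiberkevich, A. Slavin, and S. Urazhdin, Phys. Rev. B **82**, 020407(R) (2010).

[11] J. Hem, L. D. Buda-Prejbeanu, and U. Ebels, Eur. Phys. J. B **97** (2024); arXiv:2204.04454.

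[12] A. Slavin and V. Tiberkevich, IEEE Trans. Magn. **45**, 1875 (2009).

[13] K. P. Hadeler and F. Rothe, J. Math. Biol. **2**, 251 (1975).

[14] G. Talenti, Ann. Scuola Norm. Sup. Pisa (4) **3**, 697 (1976).

[15] F. Tricomi, Ann. Scuola Norm. Sup. Pisa (2) **2**, 1 (1933).

[16] M. Urabe, J. Sci. Hiroshima Univ. Ser. A **18**, 379 (1955).

[17] N. V. Kuznetsov, M. Y. Lobachev, M. V. Yuldashev, and R. V. Yuldashev, IEEE Trans. Circuits Syst. II **68**, 1467 (2021).
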